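\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ca}{\mathcal C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cir}[1]{\text{\textcircled{\scriptsize #1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Planar extension domains for fractional Sobolev spaces\\ of order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

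\begin{document}
\maketitle

\begin{abstract}
We characterize the planar Jordan domains that are extension domains for the Sobolev--Slobodeckij space $W^{s,p}$, for every non-integer $s>1$ and every $1<p<\infty$. Depending on the indices, either the domain has to be a quasidisk, or the answer is given by the dimension of the part close to the boundary of curves joining points in the domain or in its exterior.

When the fractional part of $s$ exceeds $1/p$, some of these domains are not quasiconvex and admit no first order Sobolev extension for any exponent in $(1,\infty)$.
\end{abstract}

\section{Introduction}
This article describes in geometric terms the planar Jordan domains from which fractional Sobolev functions of order $s>1$ can be extended. Throughout,
$$1<p<\infty,\qquad s=k+\sigma,\qquad k\in\{1,2,\dots\},\qquad 0<\sigma<1.$$
For an open set $U\subset\R^d$, the Gagliardo seminorm and the Sobolev--Slobodeckij norm are
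$$[G]_U=\left(\int_U\int_U\frac{|G(\xi)-G(\zeta)|^p}{|\xi-\zeta|^{d+\sigma p}}\,d\zeta\,d\xi\right)^{\frac1p},\qquad \norm{u}_{W^{s,p}(U)}=\norm{u}_{W^{k,p}(U)}+[\nabla^ku]_U.$$
A domain $\Omega$ is a \emph{$W^{s,p}$-extension domain} if every function in $W^{s,p}(\Omega)$ is the restriction of a function in $W^{s,p}(\R^d)$.

For orders below one, the problem of characterizing these domains was raised in \cite{DPV} and solved by Zhou, with the sufficiency going back to \cite{JW}.

\begin{theorem*}[see \cite{Zhou}]
A bounded domain $\Omega\subset\R^d$, $d\geq2$, is a $W^{\sigma,p}$-extension domain if and only if it satisfies the measure density condition
\begin{equation}\label{eqDensity}
|\Omega\cap B(x,r)|\geq c\,r^d\qquad\text{for all }x\in\overline\Omega,\ 0<r\leq\diam\Omega.
\end{equation}
\end{theorem*}

For integer orders \eqref{eqDensity} is necessary \cite{HKT} but not sufficient, and the classical geometric characterizations are planar (see \cite{MM} for a recent analytic one). Write $\delta(z)=\dist(z,\partial\Omega)$. For $0<\nu<1$, a set $E$ is \emph{$\nu$-subhyperbolic} if any $x,y\in E$ can be joined by a curve $\gamma\subset E$ with $\int_\gamma\delta^{\nu-1}\,|dz|\leq C|x-y|^\nu$.

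\begin{theorem*}[see \cite{BK96,Sh10}, \cite{GLV,Jones} and \cite{KRZ}, respectively]
A bounded simply connected domain $\Omega\subset\R^2$ is a $W^{1,q}$-extension domain
\begin{enumerate}[a)]
\item for $2<q<\infty$, if and only if $\Omega$ is $\frac{q-2}{q-1}$-subhyperbolic;
\item for $q=2$, if and only if $\Omega$ is a quasidisk;
\item for $1<q<2$, if and only if $\R^2\setminus\Omega$ is $(2-q)$-subhyperbolic.
\end{enumerate}
\end{theorem*}
Shvartsman and Zobin \cite{SZ} proved a) for the homogeneous spaces of every integer order.

Much less is known for non-integer $s>1$. The intrinsic description of fractional spaces on uniform domains given by Prats and Saksman \cite{PS} was carried over to $s>1$ by Prats \cite{Prats}, and it shows that uniform domains are $W^{s,p}$-extension domains. Results for related norms are in \cite{Christ,Seeger}. To our knowledge, uniformity is the most general geometric sufficient condition available, and no geometric characterization was known, even in the plane. The difficulty is that the norm is of mixed type. It compares the values of $\nabla^ku$ across the complement of $\Omega$, while the lower derivatives can only be compared along curves in $\Omega$.

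We solve the problem for bounded Jordan domains $\Omega\subset\R^2$. Let $\Omega^*=\R^2\setminus\overline\Omega$. For a curve $\gamma$ and a dyadic number $t\in2^{\mathbb Z}$, let $N_t(\gamma)$ be the number of dyadic squares of side $t$ which contain a point $z\in\gamma$ with $\delta(z)\leq t$.

\begin{definition}\label{defKappa}
Let $U=\Omega$ or $U=\Omega^*$. The \emph{passage dimension} $\kappa(U)$ is the infimum of the numbers $\beta\geq0$ for which there are $C,r_0>0$ such that any $x,y\in U$ with $0<|x-y|\leq r_0$ can be joined by a curve $\gamma\subset U$ satisfying
$$\diam\gamma\leq C|x-y|\qquad\text{and}\qquad N_t(\gamma)\leq C\left(\frac{|x-y|}{t}\right)^{\beta}\quad\text{for all dyadic }t\leq|x-y|.$$
If there is no such $\beta$, then $\kappa(U)=\infty$.
\end{definition}

Only the places where the curve is forced to be near the boundary are counted. Thus a quasidisk has $\kappa(\Omega)=\kappa(\Omega^*)=0$, however rough its boundary is. The characterization reads as follows.

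\begin{theorem}\label{theoMain}
Let $\Omega\subset\R^2$ be a bounded Jordan domain, $1<p<\infty$ and $s=k+\sigma$ with $k\geq1$ and $0<\sigma<1$.
\begin{enumerate}[a)]
\item If $(1+\sigma)p>2$, then $\Omega$ is a $W^{s,p}$-extension domain if and only if it satisfies \eqref{eqDensity} and
$$\kappa(\Omega)<\frac{(1+\sigma)p-2}{p-1}.$$
\item If $(1+\sigma)p=2$, or if $(1+\sigma)p<2$ and $k\geq2$, then $\Omega$ is a $W^{s,p}$-extension domain if and only if it is a quasidisk.
\item If $(1+\sigma)p<2$ and $k=1$, that is, if $sp<2$, then $\Omega$ is a $W^{s,p}$-extension domain if and only if $\kappa(\Omega^*)<2-sp$.
\end{enumerate}
In each case the extension can be given by a bounded linear operator.
\end{theorem}

The only implication here that was known is the sufficiency in b). The bound in a) takes every value in $(0,2)$, and the nature of the condition changes when it crosses $1$.

\begin{corollary}\label{coroMain}
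Among bounded planar Jordan domains the following holds.
\begin{enumerate}[a)]
\item If $sp<2$, the extension domains for $W^{s,p}$ and for $W^{1,sp}$ coincide.
\item If $(1+\sigma)p>2$ and $\sigma p<1$, the extension domains for $W^{s,p}$ and for $W^{1,q}$ coincide, where $q=\frac{(1-\sigma)p}{1-\sigma p}$.
\item If $\sigma p>1$, there is a $W^{s,p}$-extension domain which is not quasiconvex and is not a $W^{1,q}$-extension domain for any $1<q<\infty$.
\end{enumerate}
\end{corollary}

The sufficiency rests on the idea of \cite{PS}: telescope the local means of a function along chains of Whitney squares, and reorder the sums according to the shadows of the squares, so that each local oscillation is paid for once. In a domain that is not uniform, chains can misbehave in two ways. They may climb to squares much larger than the distance between their ends, and in c) we count how often this happens. They may also run for long through very small squares. To handle this in a) we telescope over a nested family of chains, one for each scale, using that $[\nabla^ku]_\Omega$ also controls the oscillation on squares that are not contained in $\Omega$. The resulting cancellation is the one behind Young's integral \cite{Young}. The role of the dimension of curves in recovering a function from its gradient goes back to Whitney \cite{Whitney} and Norton \cite{Norton}.

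For the necessity, the usual test functions supported on one side of a crosscut may have infinite seminorm. We use instead primitives of Cauchy transforms of densities placed in $\Omega^*$, and read the geometry from their periods. The interplay between $\Omega$ and $\Omega^*$ is inspired by \cite{KRZ}.

The text is organized as follows. Section \ref{secJordan} contains the plane geometry. Section \ref{secSobolev} reduces extension to local polynomial approximation, proves that \eqref{eqDensity} is necessary and estimates the test functions. Section \ref{secNecessity} establishes the remaining necessary conditions. Section \ref{secChains} contains the chain estimates, of which Key Lemma \ref{lemKey} is the main one, and the proofs of the two results above.

\medskip
{\bf On notation:} We identify $\R^2$ with $\C$, and functions are complex valued. The constants $c$, $C$ and those implicit in $\lesssim$ and $\approx$ may depend on $\Omega$, $s$, $p$ and on parameters that have been fixed. A square $R$ has side $\ell(R)$ and center $x_R$, and $AR$ is its concentric dilate by $A$. Sums over $t$ or $\tau$ run over dyadic numbers. We write $f_E$ for the mean of $f$ on $E$, $\PP_k$ for the polynomials of degree at most $k$ in two real variables, $p'=p/(p-1)$ and $[G]=[G]_{\C}$.

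\section{On Jordan domains}\label{secJordan}
From now on $\Omega$ is a bounded Jordan domain. In this section $\{U,V\}=\{\Omega,\Omega^*\}$.

We say that $U$ has \emph{bounded turning} if any $x,y\in U$ can be joined in $U$ by a curve of diameter $\lesssim|x-y|$. It is enough to check this for nearby points, so $\kappa(U)<\infty$ implies bounded turning. We may also allow curves in $\overline U$, since the Schoenflies theorem lets us push them slightly into $U$. For $x,y\in\Omega$, let $\lambda(x,y)$ be the infimum of the diameters of the curves joining them in $\Omega$.

\begin{proposition}[see \cite{NV}, \cite{GHM} and {\cite[Chapters 4 and 5]{Pom}}]\label{propClassical}
\
\begin{enumerate}[1)]
\item If $U$ has bounded turning, then $V$ is a John domain. In particular, for $\xi\in\overline V$ and $0<t\leq\diam\Omega$ there is a curve in $(V\cup\{\xi\})\cap\overline B(\xi,t)$ from $\xi$ to a point $a$ with $\delta(a)\gtrsim t$.
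\item The hyperbolic geodesic $\gamma$ of $\Omega$ from $x$ to $y$ satisfies $\diam\gamma\lesssim\lambda(x,y)$ (Gehring--Hayman). If $\Omega$ is a John domain, then $\delta(z)\gtrsim\min\{|z-x|,|z-y|\}$ for $z\in\gamma$.
\item $\Omega$ is a quasidisk if and only if both $\Omega$ and $\Omega^*$ have bounded turning.
\end{enumerate}
\end{proposition}

A \emph{crosscut} of $V$ is an open arc in $V$ with distinct endpoints on $\partial\Omega$. It divides $V$ into two components. We will use the following consequence of unicoherence (see \cite{Newman}): if a relatively closed subset of $\Omega$, or of $\Omega^*\cup\{\infty\}$, separates two points of that domain, then so does one of its components.

\begin{remark}\label{remCrosscut}
Suppose that every rectilinear crosscut $(a,b)$ of $V$ cuts off a component of diameter $\lesssim|a-b|$. Then $U$ has bounded turning. Indeed, given $x,y\in U$, replace each component of $[x,y]\cap V$ by the arc of $\partial\Omega$ bounding the corresponding small component. The result is a curve in $\overline U$ of diameter $\lesssim|x-y|$.
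\end{remark}

\begin{definition}
Fix a large constant $C_0$. A smooth arc $\gamma\subset U$ is \emph{good} if
\begin{itemize}
\item[(G1)] the subarc between any $z,z'\in\gamma$ has diameter at most $C_0|z-z'|$, and
\item[(G2)] for every $z\in\gamma$ other than the endpoints, there is a crosscut of $U$ contained in $B(z,C_0\delta(z))$ which meets $\gamma$ only at $z$ and crosses it there.
\end{itemize}
\end{definition}
Subarcs of good arcs are good.

\begin{lemma}\label{lemGood}
Let $U$ have bounded turning. If $C_0$ is large and $r_1$ is small, then any $x,y\in U$ with $|x-y|+\delta(x)\leq r_1$ are joined by a good arc. Moreover, there is a dyadic constant $C_1$ such that, if $\gamma$ is good and $\gamma'\subset\overline U$ is any curve with the same endpoints, then
\begin{equation}\label{eqCompare}
N_t(\gamma)\lesssim N_{C_1t}(\gamma')\qquad\text{for all dyadic }t.
\end{equation}
\end{lemma}
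\begin{proof}
For $U=\Omega$ take the hyperbolic geodesic. Then (G1) follows from Proposition \ref{propClassical}. Given $z\in\gamma$, map the unit disk conformally onto $\Omega$ so that $0$ goes to $z$ and the image of $(-1,1)$ contains $\gamma$. By \cite[Corollary 4.18]{Pom}, each of the quarter circles centered at $i$ and $-i$ contains the end of a radius whose image has length $\lesssim\delta(z)$. These two images form the crosscut in (G2).

For $U=\Omega^*$, apply this after an inversion centered in $\Omega$. The inversion is bi-Lipschitz near $\partial\Omega$, and the geodesic and the crosscuts stay near $\partial\Omega$ if $r_1$ is small.

Finally, let $z\in\gamma$ with $\delta(z)\leq t$. Either $z$ is an endpoint, or the closure of its crosscut separates the endpoints in $\overline U$. In both cases there is $z'\in\gamma'$ with $|z-z'|\leq C_0t$, and hence $\delta(z')\leq(C_0+1)t$. This gives \eqref{eqCompare}.
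\end{proof}

Let $\gamma$ be a good arc from $x$ to $y$, let $r=|x-y|\leq\diam\Omega$ and let $M\geq1$. We call $\mathcal F_M(\gamma)$ the family of squares $R$ which are counted by $N_t(\gamma)$ for some $t\leq r$ and satisfy $\dist(R,\{x,y\})\geq M\ell(R)$. It is finite because $\gamma$ is a compact subset of $U$. Only boundedly many squares of each size are discarded, so for $\nu>0$
\begin{equation}\label{eqDiscard}
\sum_{t\leq r}N_t(\gamma)\,t^\nu\lesssim_{M,\nu}r^\nu+\sum_{R\in\mathcal F_M(\gamma)}\ell(R)^\nu.
\end{equation}
We also consider the function
$$L_\gamma(\zeta)=\int_\gamma\frac{d\xi}{\xi-\zeta}\quad(\zeta\notin\gamma),\qquad\text{for which}\qquad L_\gamma'(\zeta)=\frac1{\zeta-y}-\frac1{\zeta-x}.$$

\begin{lemma}\label{lemLink}
Let $U$ have bounded turning. There are constants $c_2,C_2$ such that the following holds for every large $M$. For $\gamma\subset U$ as above and $R\in\mathcal F_M(\gamma)$, there are two disks of radius $c_2\ell(R)$ in $V\cap C_2R$ whose centers $a_R,b_R$ satisfy
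$$|L_\gamma(a_R)-L_\gamma(b_R)-2\pi i|\leq1.$$
\end{lemma}
\begin{proof}
Let $t=\ell(R)$ and take $z\in\gamma\cap R$ with $\delta(z)\leq t$. Prolong the crosscut through $z$ at both ends by the curves in $V$ given by Proposition \ref{propClassical}. We get a path in $B=B(z,(C_0+1)t)$ which crosses $\gamma$ exactly once and whose ends are points of $V$ with $\delta\gtrsim t$. If $M$ is large, then $\frac1{\zeta-y}-\frac1{\zeta-x}$ is holomorphic in $B$ and of size $\lesssim1/(Mt)$, so its integral along the path is $O(1/M)$. Since $L_\gamma$ jumps by $\pm2\pi i$ across $\gamma$, it only remains to name the two ends in the right order.
\end{proof}

The next lemma explains the strict inequalities in Theorem \ref{theoMain}. It plays the role of the self-improvement of subhyperbolicity in \cite{Sh10}.

\begin{lemma}\label{lemImprove}
Let $U$ have bounded turning and let $\nu>0$. Suppose that every good arc whose endpoints are at distance $r\leq\diam\Omega$ satisfies $\sum_{t\leq r}N_t(\gamma)t^\nu\lesssim r^\nu$. Then $\kappa(U)<\nu$.
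\end{lemma}
\begin{proof}
Let $x,y\in U$ with $r=|x-y|$ small. If $\delta(x)>2r$, the segment $[x,y]$ has $N_t=0$ for $t\leq r$. Otherwise join the points by a good arc $\gamma$, and put $S(t)=\sum_{\tau\leq t}N_\tau(\gamma)\tau^\nu$ for $t\leq r$.

Let $R$ be counted by $N_t(\gamma)$. The subarc $\gamma_R$ between the first and the last point of $\gamma\cap\overline R$ is good, and its endpoints are at some distance $r_R\leq2t$. Using the hypothesis for $\tau\leq r_R$, and $N_\tau(\gamma_R)\lesssim1$ for $\tau>r_R$, we get $\sum_{\tau\leq t}N_\tau(\gamma_R)\tau^\nu\lesssim t^\nu$. Every square counted by $N_\tau(\gamma)$ with $\tau\leq t$ lies in such an $R$ and is counted by $N_\tau(\gamma_R)$. Therefore
$$S(t)\leq CN_t(\gamma)t^\nu=C\big(S(t)-S(t/2)\big),$$
that is, $S(t/2)\leq(1-1/C)S(t)$. Iterating, $N_t(\gamma)t^\nu\leq S(t)\lesssim(t/r)^\varepsilon r^\nu$ for some fixed $\varepsilon\in(0,\nu)$.
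\end{proof}

\begin{lemma}\label{lemSubhyp}
For $0<\nu<1$ the following are equivalent: i) $\kappa(U)<\nu$; ii) $U$ is $\nu$-subhyperbolic; iii) $\overline U$ is $\nu$-subhyperbolic.
\end{lemma}
\begin{proof}
Write $r=|x-y|$. If $\delta(x)>2r$, the segment $[x,y]$ serves for all three conditions, so let $\delta(x)\leq2r$.

Assume i), with exponent $\beta<\nu$. If $r\leq r_0$, the curve in Definition \ref{defKappa} meets $\lesssim(r/t)^\beta$ Whitney squares of $U$ of each side $t\lesssim r$, and no larger ones. Along a broken line through a chain of distinct such squares, the integral of $\delta^{\nu-1}$ is $\lesssim\sum_{t\lesssim r}(r/t)^\beta t^\nu\lesssim r^\nu$. The case $r>r_0$ follows by covering a neighborhood of $\partial\Omega$ with finitely many disks of radius $r_0/2$. This gives ii). To get iii) from ii), approach each boundary point by a geometrically convergent sequence in $U$ and concatenate the curves.

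Assume iii), and let $\gamma'$ be the curve given by it. Since $\delta(z)\leq2r+|z-x|$, we have $\diam\gamma'\lesssim r$, so $U$ has bounded turning. If $10t\leq r$ and $R$ is counted by $N_t(\gamma')$, then $\gamma'$ has length at least $t$ in $3R$, where $\delta\leq4t$. Hence
$$\sum_{t\leq r/10}N_t(\gamma')t^\nu\lesssim\int_{\gamma'}\sum_{t\geq\delta(z)/4}t^{\nu-1}\,|dz|\lesssim\int_{\gamma'}\delta^{\nu-1}\,|dz|\lesssim r^\nu.$$
Also $N_t(\gamma')\lesssim1$ for $t>r/10$. Now i) follows from \eqref{eqCompare} and Lemma \ref{lemImprove}.
\end{proof}

Our last geometric lemma counts the squares near which two distant parts of $\Omega$ almost touch.

\begin{lemma}\label{lemSplit}
Let $\kappa(\Omega^*)<\beta$ and $A\geq1$, and let $Q$ be a square with $\ell(Q)\leq\diam\Omega$. For dyadic $\tau\leq\ell(Q)$, the number of dyadic squares $R\subset AQ$ of side $\tau$ such that $AR$ contains points $x,y\in\Omega$ with $\lambda(x,y)\geq\ell(Q)/A$ is $\lesssim_A(\ell(Q)/\tau)^\beta$.
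\end{lemma}
\begin{proof}
Choose $t\approx\ell(Q)$ with $3t<\min\{\ell(Q)/A,r_0\}$. By a covering argument, it suffices to count the squares that meet $\frac14B$, for a given disk $B$ of radius $t$. We may assume that $\tau/t$ is so small that $AR\subset\frac12B$ for these squares. Then $x$ and $y$ lie in different components of $\Omega\cap B$. By Proposition \ref{propClassical}, every component which meets $\frac12B$ contains a disk of radius $\approx t$, so there are boundedly many of them. Thus we may fix the two components containing $x$ and $y$.

They are separated in $\Omega$ by a component $I$ of $\Omega\cap\partial B$. This is a crosscut, since otherwise $\partial B\subset\overline\Omega$ and then $B\subset\Omega$. Join its endpoints $a,b$ to points $a',b'\in\Omega^*$ by disjoint arcs in $\Omega^*\cup\{a,b\}$ of diameter less than $t/10$. Join $a'$ to $b'$ by a curve $\gamma\subset\Omega^*$ as in Definition \ref{defKappa}. The union of these three curves contains an arc $J$ from $a$ to $b$.

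Both sides of the Jordan curve $I\cup J$ meet $\Omega\setminus I$, so this curve separates the two components of $\Omega\setminus I$. Hence the segment $[x,y]\subset\frac12B$ meets $\gamma$ at some point $z\in AR$, and $\delta(z)\leq|x-y|\leq2A\tau$. The number of squares is therefore $\lesssim N_{\tau'}(\gamma)\lesssim(t/\tau)^\beta$, for a dyadic $\tau'\approx\tau$.
\end{proof}

\section{Fractional Sobolev spaces of higher order}\label{secSobolev}
We fix the exponents
$$\theta=1+\sigma-\frac2p>-1,\qquad\alpha=\theta p'=\frac{(1+\sigma)p-2}{p-1}.$$
Let $B$ be a disk or a square of diameter $r$. For $u\in W^{s,p}(B)$, let $P_Bu\in\PP_k$ be determined by $\int_B\nabla^j(u-P_Bu)=0$ for $0\leq j\leq k$. The Poincar\'e and Sobolev inequalities give
\begin{equation}\label{eqPoincare}
\norm{u-P_Bu}_{L^p(B)}+r^{\frac1p}\norm{u-P_Bu}_{L^{2p}(B)}\lesssim r^k\norm{\nabla^ku-(\nabla^ku)_B}_{L^p(B)}\lesssim r^s[\nabla^ku]_B.
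\end{equation}
If $\theta>0$, the derivatives of order $j<k$ are continuous and
\begin{equation}\label{eqMorrey}
\norm{\nabla^j(u-P_Bu)}_{L^\infty(B)}\lesssim r^{k-1-j+\theta}[\nabla^ku]_B.
\end{equation}
Summing a geometric series we also see that, for any open set $U$,
\begin{equation}\label{eqScales}
\sum_{R\text{ dyadic}}\ell(R)^{-2-\sigma p}\int_{U\cap AR}\int_{U\cap AR}|G(\xi)-G(\zeta)|^p\,d\zeta\,d\xi\lesssim_A[G]_U^p.
\end{equation}

Extensions will be produced by the following result. It is the case $B^s_{p,p}(\R^2)=W^{s,p}(\R^2)$ of a theorem of Shvartsman, and $Q(x,t)$ denotes the square with center $x$ and side $2t$.

\begin{theorem*}[see {\cite[Theorem 1.6 and Remark 1.7]{Sh06}}]
Let $\Omega$ satisfy \eqref{eqDensity}. There is a linear extension operator $\Lambda$ such that
$$\norm{\Lambda u}_{W^{s,p}(\R^2)}^p\lesssim\norm{u}_{L^p(\Omega)}^p+\int_0^1\int_\Omega\inf_{P\in\PP_k}\norm{u-P}^p_{L^p(\Omega\cap Q(x,t))}\,dx\,\frac{dt}{t^{sp+3}}$$
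whenever the right-hand side is finite.
\end{theorem*}

Given a small $\rho_0>0$, let $\mathcal B$ be the family of dyadic squares $R$ such that $\ell(R)\leq\rho_0$ and $3R$ meets $\partial\Omega$. Write $E(u,R)=\inf_{P\in\PP_k}\norm{u-P}_{L^p(\Omega\cap3R)}$.

\begin{corollary}\label{coroCriterion}
Suppose that $\Omega$ satisfies \eqref{eqDensity} and that, for some $\rho_0$,
\begin{equation}\label{eqTarget}
\sum_{R\in\mathcal B}\ell(R)^{-sp}E(u,R)^p\lesssim[\nabla^ku]_\Omega^p\qquad\text{for all }u\in W^{s,p}(\Omega).
\end{equation}
Then $\Lambda:W^{s,p}(\Omega)\to W^{s,p}(\R^2)$ is bounded.
\end{corollary}
\begin{proof}
The double integral in the theorem is $\lesssim\sum_{\ell(R)\leq1}\ell(R)^{-sp}E(u,R)^p$. The squares with $\ell(R)>\rho_0$ contribute $\lesssim\norm{u}^p_{L^p(\Omega)}$. Those with $3R\subset\Omega$ contribute $\lesssim[\nabla^ku]_\Omega^p$, by the first inequality in \eqref{eqPoincare} and by \eqref{eqScales}. The remaining nonzero terms come from $\mathcal B$.
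\end{proof}

We turn to the tools for the necessity.

\begin{lemma}\label{lemHomogeneous}
Let $\Omega$ be a $W^{s,p}$-extension domain. Every $u\in W^{s,p}(\Omega)$ has an extension $v\in W^{k,p}_{loc}(\C)$ with $[\nabla^kv]\lesssim[\nabla^ku]_\Omega$.
\end{lemma}
\begin{proof}
By the open mapping theorem, extensions can be chosen with control of the norm. Hence $W^{s,p}(\Omega)$ embeds compactly in $W^{k,p}(\Omega)$. Since $[\nabla^ku]_\Omega$ vanishes only on $\PP_k$, the usual compactness argument gives $P\in\PP_k$ with $\norm{u-P}_{W^{s,p}(\Omega)}\lesssim[\nabla^ku]_\Omega$. Extend $u-P$ and add $P$.
\end{proof}

The following is the analogue for $s>1$ of results in \cite{HKT,Zhou}.

\begin{lemma}\label{lemDensity}
Every $W^{s,p}$-extension domain $\Omega$ satisfies \eqref{eqDensity}.
\end{lemma}
\begin{proof}
Each point of $\Omega$ lies on a compact curve $\gamma\subset\Omega$ with $\diam\gamma>\frac13\diam\Omega$. Put
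$$\Theta=\inf\left\{r^{-2}|\Omega\cap B(x,r)|:\ x\in\gamma,\ 0<r\leq\tfrac16\diam\Omega\right\}>0.$$
It suffices to bound $\Theta$ from below independently of $\gamma$.

Take one of these disks $B=B(x,r)$ and let $m=|\Omega\cap B|$. Since $\gamma$ leaves $B$, there are $1+\dim\PP_k$ disjoint disks $B_j\subset B$ centered on $\gamma$, with radius $\approx r$. Let $\psi_j\in C_c^\infty(B_j)$ be standard bump functions equal to $1$ on $\frac12B_j$. By linear algebra there is $u=\sum c_j\psi_j$, with real coefficients and $\max|c_j|=1$, such that $\int_\Omega uP=0$ for all $P\in\PP_k$.

The integrand in $[\nabla^ku]_\Omega^p$ vanishes unless one of the variables is in $\Omega\cap B$. Integrating first in the other one, we get $[\nabla^ku]_\Omega^p\lesssim mr^{-sp}$. If $v$ is given by Lemma \ref{lemHomogeneous}, then \eqref{eqPoincare} yields
$$\Theta r^2\lesssim\int_\Omega u^2=\int_{\Omega\cap B}u\,(v-P_Bv)\leq m^{1-\frac1{2p}}\norm{v-P_Bv}_{L^{2p}(B)}\lesssim m^{1+\frac1{2p}}r^{-\frac1p}.$$
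That is, $\Theta\lesssim(m/r^2)^{1+\frac1{2p}}$. Taking the infimum over $B$, we obtain $\Theta\lesssim\Theta^{1+\frac1{2p}}$, and so $\Theta\gtrsim1$.
\end{proof}

For $f\in C_c^\infty(\C)$, the Cauchy transform $\Ca f(z)=\int\frac{f(\zeta)}{z-\zeta}\,dm(\zeta)$ is smooth, and it is holomorphic off the support of $f$. The operators $\partial_1\Ca$ and $\partial_2\Ca$ are combinations of the identity and the Beurling transform, so they are bounded on $L^q$ for $1<q<\infty$. They commute with translations, and
$$[G]^p=\int_\C\norm{G(\cdot+e)-G}_{L^p}^p\,|e|^{-2-\sigma p}\,dm(e),$$
so they are bounded for this seminorm as well.

\begin{lemma}\label{lemDipoles}
Consider finitely many dyadic squares $R$ with $\ell(R)\leq r$, numbers $m_R$, and functions $f_R\in C_c^\infty(AR)$ with $\int f_R=0$ and $|f_R|+\ell(R)|\nabla f_R|\leq A\ell(R)^{-2}$. Then $h=\Ca(\sum_Rm_Rf_R)$ satisfies
$$[h]^p+r^{-\sigma p}\norm{h}_{L^p}^p\lesssim_A\sum_R|m_R|^p\ell(R)^{-\theta p}.$$
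\end{lemma}
\begin{proof}
Integrating in one variable at a time, write $f_R=\operatorname{div}g_R$ with $g_R$ smooth, supported in $AR$, and $|g_R|+\ell(R)|\nabla g_R|\lesssim\ell(R)^{-1}$. By the preceding observations, it suffices to prove the estimate for $g=\sum m_Rg_R$ in place of $h$.

Let $g_t$ be the part of the sum with $\ell(R)=t$, and put $A_t^p=t^{-\theta p}\sum_{\ell(R)=t}|m_R|^p$. By bounded overlap, $\norm{g_t}_{L^p}+t\norm{\nabla g_t}_{L^p}\lesssim t^\sigma A_t$. Summing in $t\leq r$ gives the bound for $\norm{g}_{L^p}$. Moreover,
$$|e|^{-\sigma}\norm{g(\cdot+e)-g}_{L^p}\lesssim\sum_t\min\left\{\Big(\frac t{|e|}\Big)^{\sigma},\Big(\frac{|e|}t\Big)^{1-\sigma}\right\}A_t,$$
and Young's convolution inequality gives $[g]^p\lesssim\sum_tA_t^p$.
\end{proof}

\begin{lemma}\label{lemSpread}
Let $\theta\leq0$, and let $K_1,K_2$ be curves with $\diam K_j\approx\diam(K_1\cup K_2)\approx t$. There are nonnegative $f_1,f_2\in C_c^\infty$ with integral $1$, supported in arbitrarily small neighborhoods of $K_1$ and $K_2$, such that $h=\Ca(f_1-f_2)$ belongs to $L^p$ and $[h]\lesssim t^{-\theta}$.
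\end{lemma}
\begin{proof}
Each $K_j$ carries a probability measure $\mu_j$ with $\mu_j(R)\lesssim\ell(R)/t$ for all squares $R$. To get it, lift the normalized length measure from a projection of $K_j$ onto a segment of length $\approx t$. Let $\psi_R$ be a standard bump function in $R$ with integral $1$, and put $f_{j,\tau}=\sum_{\ell(R)=\tau}\mu_j(R)\psi_R$. Take $f_j=f_{j,\tau_0}$ with $\tau_0$ small, and a dyadic $t_0\approx t$. If $\widehat R$ is the parent of $R$, then
$$f_1-f_2=(f_{1,t_0}-f_{2,t_0})+\sum_{\tau_0\leq\ell(R)<t_0}\big(\mu_1(R)-\mu_2(R)\big)(\psi_R-\psi_{\widehat R}).$$
Since $\sum_{\ell(R)=\tau}\mu_j(R)^p\lesssim(\tau/t)^{p-1}$, Lemma \ref{lemDipoles} gives
$$[h]^p\lesssim t^{-\theta p}+\sum_{\tau<t_0}(\tau/t)^{p-1}\tau^{-\theta p}\lesssim t^{-\theta p}.\qedhere$$
\end{proof}

\section{Necessary conditions from periods}\label{secNecessity}
In this section $\Omega$ is a $W^{s,p}$-extension domain. Let $h$ be holomorphic near $\overline\Omega$. Since $\overline\Omega$ has arbitrarily small simply connected neighborhoods, there is $u$ holomorphic near $\overline\Omega$ with $u^{(k)}=h$. We always denote by $v$ the extension of $u|_\Omega$ given by Lemma \ref{lemHomogeneous}, and we put $w=\partial_1^{k-1}v$. Then
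\begin{equation}\label{eqTest}
[\nabla w]\lesssim[\nabla^kv]\lesssim[h]_\Omega,\qquad\text{and $w$ is a holomorphic primitive of $h$ in }\Omega.
\end{equation}

We begin with the case $\theta>0$. Assume also that $h\in C^\infty(\C)$. Let $x,y\in\overline\Omega$ and $B=\overline B(x,r)$, with $|x-y|\leq r\leq\diam\Omega$. By \eqref{eqMorrey}, $w$ is continuous and
$$|w(y)-w(x)-(\nabla w)_B\cdot(y-x)|\lesssim r^\theta[\nabla w].$$
By Lemma \ref{lemDensity}, the means of $\nabla w$ and of $h$ change by $\lesssim r^{\sigma-2/p}[h]$ when $B$ is replaced by $B\cap\Omega$. On the latter set $\nabla w=(h,ih)$. Therefore
\begin{equation}\label{eqPeriod}
\left|\int_x^yh\,dz-h_B\,(y-x)\right|\lesssim r^\theta[h],
\end{equation}
where the integral is taken along any path in $\overline\Omega$.

\begin{lemma}\label{lemTurningSuper}
If $\theta>0$, then $\Omega$ has bounded turning.
\end{lemma}
\begin{proof}
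Let $I$ be a crosscut of $\Omega^*$ with endpoints $x,y$ and $r=\diam I\leq\diam\Omega$. Let $V_I$ be the bounded component of $\Omega^*\setminus I$. We claim that
\begin{equation}\label{eqPocket}
|V_I|\lesssim(\diam I)^2.
\end{equation}
Define $p_1\in(1,p)$ by $1-\frac2{p_1}=\sigma-\frac2p$, so that $1/p_1'=\theta/2$. Let $B=\overline B(x,r)$, $f\in C_c^\infty(V_I\setminus2B)$ and $h=\Ca f$. The Sobolev embedding \cite[Section 2.7.1]{Triebel}, in its scale invariant form, gives $[h]\lesssim\norm{\nabla h}_{L^{p_1}}\lesssim\norm f_{L^{p_1}}$. As $h$ is holomorphic in $2B$,
$$\sup_B|h-h_B|\lesssim\fint_{2B}|h-h_B|\lesssim r^{\sigma-2/p}[h].$$
Thus \eqref{eqPeriod} also holds for the integral along $I$, which equals the integral along $[x,y]$. The difference of the two integrals is $\pm\int_{\partial V_I}h\,dz=\pm2\pi i\int f$. Hence $|\int f|\lesssim r^\theta\norm f_{L^{p_1}}$. By duality $|V_I\setminus2B|^{\theta/2}\lesssim r^\theta$, and \eqref{eqPocket} follows.

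To pass from area to diameter we argue in the spirit of \cite{BK95}. Let $I$ be rectilinear, so that $V_I$ lies in the convex hull of $\overline\Omega$. Put $m(t)=|V_I\setminus B(x,t)|$ for $t\geq r$. For $t>r$, the circle $\partial B(x,t)$ misses $I$ and meets the unbounded component of $\Omega^*\setminus I$. So $V_I\cap\partial B(x,t)$ is a union of crosscuts $I_j$ of $\Omega^*$. Their union separates each point of $V_I\setminus\overline B(x,t)$ from $\infty$, hence one of them does, and the point belongs to some $V_{I_j}$. By \eqref{eqPocket},
$$m(t)\leq\sum_j|V_{I_j}|\lesssim\Big(\sum_j\operatorname{length}I_j\Big)^2=m'(t)^2\qquad\text{for a.e. }t>r.$$
Thus $(\sqrt m)'\leq-c$ as long as $m>0$. Since $m(r)\lesssim r^2$, we get $m(Cr)=0$, that is, $\diam V_I\lesssim r$. We conclude by Remark \ref{remCrosscut}.
\end{proof}

\begin{lemma}\label{lemKappaIn}
If $\theta>0$, then $\kappa(\Omega)<\alpha$.
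\end{lemma}
\begin{proof}
By the previous lemma, Lemma \ref{lemLink} applies with $U=\Omega$. Let $\gamma\subset\Omega$ be a good arc from $x$ to $y$, let $r=|x-y|$, and put $S=\sum_{R\in\mathcal F_M(\gamma)}\ell(R)^\alpha<\infty$. For $R\in\mathcal F_M(\gamma)$, let $f_R$ be the difference of two radial bump functions with integral $1$ and radius $c_2\ell(R)/2$, centered at $a_R$ and $b_R$. They are supported in $\Omega^*$, and by the mean value property
$$\int_\gamma\Ca f_R\,dz=\int f_R\,L_\gamma\,dm=L_\gamma(a_R)-L_\gamma(b_R).$$
The imaginary part of this number is at least $2\pi-1$.

Take $h=\Ca\big(\sum_R\ell(R)^\alpha f_R\big)$. Since $\alpha p-\theta p=\alpha$, Lemma \ref{lemDipoles} gives $[h]+r^{-\sigma}\norm h_{L^p}\lesssim S^{1/p}$. By \eqref{eqPeriod},
$$S\leq\left|\int_\gamma h\,dz\right|\lesssim r^\theta[h]+r^{1-\frac2p}\norm h_{L^p}\lesssim r^\theta S^{\frac1p}.$$
So $S\lesssim r^\alpha$, and the lemma follows from \eqref{eqDiscard} and Lemma \ref{lemImprove}.
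\end{proof}

Now let $\theta\leq0$. Define $q\in(1,2]$ by $\frac2q=\frac2p-\sigma=1-\theta$, so that $-\theta q=2-q$. Fix a disk $B_0$ containing all the points with $\delta\leq\diam\Omega$. Let $h$ be given by Lemma \ref{lemSpread}, with $f_1,f_2$ supported in $\Omega^*$. The fractional Sobolev inequality gives $\norm h_{L^q}\lesssim[h]$ and $\norm{\nabla^kv-(\nabla^kv)_{B_0}}_{L^q(B_0)}\lesssim[\nabla^kv]$. Since $|\nabla^kv|\approx|h|$ in $\Omega$, the mean is $\lesssim[h]$ too. Thus
\begin{equation}\label{eqLq}
\norm h_{L^q(\C)}+\norm{\nabla^kv}_{L^q(B_0)}\lesssim t^{-\theta}.
\end{equation}
We will compare this with an elementary lower bound. Suppose that $F\in W^{1,q}$ in an annulus $\{t_1<|z-z_0|<t_2\}$, that $F$ is smooth in $\Omega$, and that each circle of the annulus contains two points of $\Omega$ where the values of $F$ differ by at least $1$. Absolute continuity on almost every circle and H\"older's inequality give
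\begin{equation}\label{eqCircles}
\int_{t_1<|z-z_0|<t_2}|\nabla F|^q\gtrsim\int_{t_1}^{t_2}\rho^{1-q}\,d\rho.
\end{equation}

\begin{lemma}\label{lemTurningOut}
If $\theta\leq0$, then $\Omega^*$ has bounded turning.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a rectilinear crosscut of $\Omega$ which divides it into $\Omega_1$ and $\Omega_2$, and let $t=|a-b|$. Take arcs of diameter $t$ which start at $a$ and at $b$ and otherwise lie in $\Omega^*$. Let $K_1,K_2\subset\Omega^*$ be subarcs of them with diameter at least $t/2$, and apply Lemma \ref{lemSpread}.

If the neighborhoods are small, any $\zeta'\in\operatorname{supp}f_2$ and $\zeta\in\operatorname{supp}f_1$ are joined by a path in $B(a,4t)$ which runs in $\Omega^*$ to $b$, then along $[b,a]$, and then in $\Omega^*$ to $\zeta$. Integrating along these paths, define
$$H(z)=\iint f_1(\zeta)f_2(\zeta')\left(\int_{\zeta'}^\zeta\frac{d\xi}{\xi-z}\right)dm(\zeta)\,dm(\zeta')\qquad\text{for }z\in\Omega_1\cup\Omega_2.$$
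Then $H'=h$, the function $H$ jumps by $\pm2\pi i$ across $(a,b)$, and $|H(z)|\leq1$ for $|z-a|\geq Ct$. By \eqref{eqTest}, $w-H$ is constant in $\Omega_1$ and in $\Omega_2$, and the constants differ by $\pm2\pi i$.

If both $\Omega_1$ and $\Omega_2$ contain points at distance $T>Ct$ from $a$, then \eqref{eqCircles} for $F=w$ and \eqref{eqLq} give $\int_{Ct}^T\rho^{1-q}\,d\rho\lesssim t^{2-q}$. As $q\leq2$, this forces $T\lesssim t$. Remark \ref{remCrosscut} finishes the proof.
\end{proof}

\begin{lemma}\label{lemTurningSub}
If $\theta=0$, or if $\theta<0$ and $k\geq2$, then $\Omega$ has bounded turning.
\end{lemma}
\begin{proof}
Let $(x,y)$ be a rectilinear crosscut of $\Omega^*$, and let $V$ and $V'$ be the bounded and the unbounded component that it determines. Put $r=|x-y|$ and $t=\sup_{\zeta\in V}|\zeta-x|\leq\diam\Omega$. By Remark \ref{remCrosscut} we have to show that $t\lesssim r$, so assume $t\geq20r$.

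Choose curves $K_1\subset V$ and $K_2\subset V'$ of diameter $t/10$ which start on $\partial B(x,t/2)$. Apply Lemma \ref{lemSpread} with neighborhoods of width less than $t/100$, contained in $V$ and $V'$. Then $h$ is holomorphic in $B=B(x,t/4)$, and the barycenter $\zeta_1$ of $f_1$ satisfies $\dist(\zeta_1,B)\geq t/10$.

Let $H$ be the holomorphic function in $B$ with $H^{(k)}=h$ and $H=u$ near $x$. Write Taylor's formula for $u$ along the arc of $\partial\Omega$ that bounds $V$, and for $H$ along $[x,y]$. Subtracting, we see that near $y$ the difference $u-H$ is the polynomial
$$\Pi(z)=\pm\int_{\partial V}\frac{(z-\xi)^{k-1}}{(k-1)!}h(\xi)\,d\xi=\pm2\pi i\int\frac{(z-\zeta)^{k-1}}{(k-1)!}f_1(\zeta)\,dm(\zeta).$$
So $F=v-H$ vanishes on a component of $\Omega\cap B$ that meets $B(x,2r)$, and it equals $\Pi$ on another such component. Since $\Omega\not\subset B$, both components meet every circle $\partial B(x,\rho)$ with $2r<\rho<t/4$. Moreover, $\norm{\nabla^kF}_{L^q(B)}\lesssim t^{-\theta}$ by \eqref{eqLq}.

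If $\theta=0$, then $q=2$. Since $\Pi^{(k-1)}=\pm2\pi i$, inequality \eqref{eqCircles} for $\partial_1^{k-1}F$ gives $\log\frac t{8r}\lesssim1$.

If $\theta<0$ and $k\geq2$, consider $\Phi=\partial_1^{k-2}F\in W^{2,q}(B)$. Each of the circles contains a point where $\Phi$ and $\nabla\Phi$ vanish, and a point $z$ where $|\Phi(z)|=2\pi|z-\zeta_1|\gtrsim t$. Integrating twice along the circle, we get $t\lesssim\rho\int_{\partial B(x,\rho)}|\nabla^2\Phi|$ for almost every $\rho$. Now integrate over $2r<\rho<3r$ to obtain
$$t\lesssim\int_{B(x,3r)}|\nabla^2\Phi|\lesssim r^{2-\frac2q}\,t^{-\theta}=r^{1+\theta}t^{-\theta}.$$
Since $1+\theta>0$, it follows that $t\lesssim r$.
\end{proof}

\begin{lemma}\label{lemKappaOut}
If $sp<2$, then $\kappa(\Omega^*)<2-sp$.
\end{lemma}
\begin{proof}
Here $k=1$ and $-\theta p=2-sp>0$. By Lemma \ref{lemTurningOut}, Lemma \ref{lemLink} applies with $U=\Omega^*$. Let $\gamma\subset\Omega^*$ be a good arc from $x$ to $y$ with $r=|x-y|\leq\diam\Omega$. Take $u=L_\gamma$, so that $h(\zeta)=\frac1{\zeta-y}-\frac1{\zeta-x}$. Since $\theta<0$, the function $1/\zeta$ is locally in $W^{\sigma,p}$. Hence $[h]$ is finite, and by scaling $[\nabla v]^p\lesssim[h]^p=Cr^{2-sp}$.

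Let $R\in\mathcal F_M(\gamma)$, and let $B_a,B_b\subset\Omega\cap C_2R$ be the disks in Lemma \ref{lemLink}. The means of $v$ on them are $u(a_R)$ and $u(b_R)$. By the Poincar\'e inequality,
$$1\lesssim\ell(R)\fint_{C_2R}|\nabla v|\lesssim\ell(R)\fint_{C_2R}\fint_{C_2R}|\nabla v(\xi)-\nabla v(\zeta)|\,d\zeta\,d\xi+\ell(R)\sup_{B_a}|h|,$$
with constants independent of $M$. The last term is $\lesssim1/M$, so we can absorb it by fixing $M$ large. By Jensen's inequality,
$$\ell(R)^{2-sp}\lesssim\ell(R)^{-2-\sigma p}\int_{C_2R}\int_{C_2R}|\nabla v(\xi)-\nabla v(\zeta)|^p\,d\zeta\,d\xi.$$
Summing with \eqref{eqScales}, we get $\sum_{R\in\mathcal F_M(\gamma)}\ell(R)^{2-sp}\lesssim r^{2-sp}$. We conclude by \eqref{eqDiscard} and Lemma \ref{lemImprove}.
\end{proof}

\section{Extension along chains}\label{secChains}
It remains to verify \eqref{eqTarget} under our geometric hypotheses. Fix $u\in W^{s,p}(\Omega)$ and write $G=\nabla^ku$. We first treat the chains that climb too high.

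\begin{lemma}\label{lemChains}
Suppose that $\Omega$ is a quasidisk, or that $\kappa(\Omega^*)<2-sp$. Then \eqref{eqDensity} and \eqref{eqTarget} hold.
\end{lemma}
\begin{proof}
In both cases $\Omega$ is a John domain, which gives \eqref{eqDensity}. Take a Whitney covering of $\Omega$ such that the squares $5Q$ lie in $\Omega$, contain the neighbors of $Q$ and have bounded overlap (see \cite[Section 2]{PS}). Put $P_Q=P_{5Q}u$ and $b_Q=[G]_{5Q}$, so that $\sum_Qb_Q^p\lesssim[G]_\Omega^p$. If $Q$ and $Q'$ are neighbors, then \eqref{eqPoincare} and the equivalence of norms in $\PP_k$ give
\begin{equation}\label{eqNeighbors}
\norm{P_Q-P_{Q'}}_{L^\infty(AQ)}\lesssim_A\ell(Q)^{s-\frac2p}(b_Q+b_{Q'}).
\end{equation}

For $R\in\mathcal B$, Proposition \ref{propClassical} provides a Whitney square $Q_R\subset CR$ with $\ell(Q_R)\approx\ell(R)$. Let $S$ be a Whitney square meeting $3R$, so that $S\subset CR$. Choose a chain $[S,Q_R]$ of distinct Whitney squares, each a neighbor of the next, whose closures meet the hyperbolic geodesic from $x_S$ to $x_{Q_R}$. By Proposition \ref{propClassical}, every $Q\in[S,Q_R]$ satisfies $S\subset CQ$ or $Q_R\subset CQ$. The second inclusion implies the first one with a larger constant. Thus
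\begin{equation}\label{eqShadow}
S\subset CQ\qquad\text{and}\qquad\ell(Q)\lesssim\ell(R)+\lambda(x_S,x_{Q_R})\qquad\text{for }Q\in[S,Q_R].
\end{equation}
In other words, $S$ lies in the shadow of every square of its chain. In particular, the chain has boundedly many squares of each size. Telescoping with \eqref{eqNeighbors},
$$E(u,R)^p\leq\sum_S\norm{u-P_{Q_R}}_{L^p(S)}^p\lesssim\sum_S\ell(S)^2\Big(\sum_{Q\in[S,Q_R]}\ell(Q)^{s-\frac2p}b_Q\Big)^p.$$
Fix a large $M$, and split the inner sum according to whether $\ell(Q)\leq M\ell(R)$ or not. The left-hand side of \eqref{eqTarget} is then $\lesssim\cir1+\cir2$, respectively. Let $\varepsilon>0$ be small.

The squares $Q$ in $\cir1$ lie in $CR$. We use H\"older's inequality with the weights $(\ell(R)/\ell(Q))^\varepsilon$, and then sum first over the shadow, where $\sum_{S\subset CQ}\ell(S)^2\lesssim\ell(Q)^2$. This gives
$$\cir1\lesssim\sum_Qb_Q^p\sum_{R:\,Q\subset CR}\left(\frac{\ell(Q)}{\ell(R)}\right)^{sp-\varepsilon}\lesssim\sum_Qb_Q^p.$$

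If $Q$ appears in $\cir2$ and $M$ is large, then \eqref{eqShadow} implies $R\subset CQ$ and $\lambda(x_S,x_{Q_R})\gtrsim\ell(Q)$. In a quasidisk $\lambda(x_S,x_{Q_R})\lesssim\ell(R)$, so $\cir2=0$ for large $M$. In the other case take $\kappa(\Omega^*)<\beta<2-sp-\varepsilon$. By Lemma \ref{lemSplit}, a given $Q$ appears for $\lesssim(\ell(Q)/\tau)^\beta$ squares $R$ of side $\tau$. We use H\"older's inequality with the weights $(\ell(Q)/\ell(R))^\varepsilon$, together with $\sum_{S\subset CR}\ell(S)^2\lesssim\ell(R)^2$, to get
$$\cir2\lesssim\sum_Qb_Q^p\sum_{\tau\leq\ell(Q)}\left(\frac{\ell(Q)}\tau\right)^{\beta}\left(\frac\tau{\ell(Q)}\right)^{2-sp-\varepsilon}\lesssim\sum_Qb_Q^p.\qedhere$$
\end{proof}

For the chains that stay too low, we distribute the seminorm among the scales. For dyadic $t$ and $\xi\in\Omega$ define
$$e_t(\xi)=\int_{\Omega\cap B(\xi,4t)}\frac{|G(\xi)-G(\zeta)|^p}{t^{2+\sigma p}}\,d\zeta+\chi_{\{2t\leq\delta(\xi)\leq12t\}}\int_\Omega\frac{|G(\xi)-G(\zeta)|^p}{|\xi-\zeta|^{2+\sigma p}}\,d\zeta.$$
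The first terms form a geometric series in $t$, and boundedly many of the second ones are nonzero at each $\xi$. Hence
\begin{equation}\label{eqEnergy}
\sum_t\int_\Omega e_t\lesssim[G]_\Omega^p.
\end{equation}

\begin{klemma}\label{lemKey}
Let $\theta>0$, and suppose that $\Omega$ satisfies \eqref{eqDensity} and $\kappa(\Omega)<\beta<\alpha$. Put $\varepsilon=\theta-\beta/p'>0$. If $\rho_0$ is small, then for every $R\in\mathcal B$ there is $P_R\in\PP_k$ such that
$$\sup_{\Omega\cap3R}|u-P_R|\lesssim\ell(R)^{s-\frac2p}\sum_{t\leq C\ell(R)}\left(\frac t{\ell(R)}\right)^{\varepsilon}\left(\int_{\Omega\cap CR}e_t\right)^{\frac1p}.$$
\end{klemma}
\begin{proof}
Let $\rho=\ell(R)$. Since $\Omega$ is connected, we can fix $x\in\Omega$ with $|x-x_R|=5\rho$. Let $y\in\Omega\cap3R$. Then $2\rho\leq|x-y|\leq8\rho$ and $\delta(x)\leq8\rho$. Let $t_0$ be the least dyadic number with $t_0\geq8C_0\rho$. By Lemma \ref{lemGood} there is a good arc $\gamma$ from $x$ to $y$, and it satisfies
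\begin{equation}\label{eqArc}
\diam\gamma\leq t_0\qquad\text{and}\qquad N_t(\gamma)\lesssim(\rho/t)^\beta\quad\text{for }t\leq16t_0.
\end{equation}

We build a tree of subarcs $I$ of $\gamma$, each with a dyadic scale. Write $x_I$ and $y_I$ for the first and the last point of $I$. The root is $\gamma$, with scale $t_0$. An arc $I$ of scale $t$ is \emph{terminal} if $\delta(x_I)\geq4t$. Otherwise we divide it into consecutive subarcs $J$ of scale $t/2$, its children, with
$$\min\{\diam I,t/4\}\leq\diam J\leq t/2.$$
If $\diam I\leq t/2$, the only child is $I$ itself. If not, we cut off successive pieces of diameter $t/4$ and attach the remainder to the last one. The root is not terminal, and the tree is finite because $\gamma$ is a compact subset of $\Omega$.

By induction, an arc of scale $t$ satisfies $t\lesssim\diam I\leq t$. Also $\delta(x_I)<10t$, since its parent, if it has one, is not terminal. If $I$ precedes another arc $I'$ of the same scale, then $I$ lies between $x_I$ and $x_{I'}$, so $|x_I-x_{I'}|\gtrsim t$ by (G1). This has three consequences. Each arc has boundedly many children. The disks $B_I=B(x_I,2t)\subset CR$ of a given scale have bounded overlap. Finally, by \eqref{eqArc}, the number of arcs of scale $t$ is $\lesssim N_{16t}(\gamma)\lesssim(\rho/t)^\beta$. So, if we put $b_I=(\int_{\Omega\cap B_I}e_t)^{1/p}$, H\"older's inequality gives
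\begin{equation}\label{eqOneScale}
\sum_{I\text{ of scale }t}b_I\lesssim\left(\frac\rho t\right)^{\frac\beta{p'}}\left(\int_{\Omega\cap CR}e_t\right)^{\frac1p}.
\end{equation}

Let $c_I$ be the mean of $G$ on $\Omega\cap B_I$. For $z\in\Omega$ and a symmetric $k$-linear form $c$, write
$$T(z,c)=\sum_{j<k}\frac1{j!}\nabla^ju(z)[y-z]^j+\frac1{k!}\,c\,[y-z]^k,\qquad\Delta_I=T(y_I,c_I)-T(x_I,c_I),$$
where $[y-z]^j$ indicates evaluation at $j$ copies of $y-z$. For the root we have $\Delta_\gamma=u(y)-T(x,c_\gamma)$. Since $x$ and $c_\gamma$ do not depend on $y$, the expression $T(x,c_\gamma)$ is a polynomial in $y$, and this is our $P_R$. Telescoping over the tree,
$$|u(y)-P_R(y)|\leq\sum_{I\text{ not terminal}}\Big|\Delta_I-\sum_{J\text{ child of }I}\Delta_J\Big|+\sum_{I\text{ terminal}}|\Delta_I|=:\cir3+\cir4.$$

Let $I$ be a nonterminal arc of scale $t$. Its children are consecutive, so the terms containing derivatives of order less than $k$ cancel:
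$$\Delta_I-\sum_J\Delta_J=\frac1{k!}\sum_J\Big((c_I-c_J)[y-y_J]^k-(c_I-c_J)[y-x_J]^k\Big).$$
We have $B_J\subset B_I$ and $|\Omega\cap B_J|\gtrsim t^2$ by \eqref{eqDensity}. Hence
$$|c_I-c_J|\lesssim\left(t^{-4}\int_{\Omega\cap B_I}\int_{\Omega\cap B_I}|G(\xi)-G(\zeta)|^p\,d\zeta\,d\xi\right)^{\frac1p}\leq t^{\sigma-\frac2p}b_I.$$
As $|x_J-y_J|\leq t$ and $\diam\gamma\lesssim\rho$, the term of $I$ in $\cir3$ is $\lesssim\rho^{k-1}t^\theta b_I$.

Let now $I$ be terminal, of scale $t$. Then $B_I\subset\Omega$ and $2t\leq\delta\leq12t$ on $B_I$, so $[G]_{B_I}\leq b_I$. The polynomial $P=P_{B_I}u$ satisfies $\nabla^kP=c_I$. For $z\in\{x_I,y_I\}$, Taylor's formula for $P$ and \eqref{eqMorrey} give
$$|T(z,c_I)-P(y)|=\Big|\sum_{j<k}\frac1{j!}\nabla^j(u-P)(z)[y-z]^j\Big|\lesssim\sum_{j<k}\rho^jt^{k-1-j+\theta}b_I\lesssim\rho^{k-1}t^\theta b_I.$$
So the term of $I$ in $\cir4$ obeys the same bound. By \eqref{eqOneScale},
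$$\cir3+\cir4\lesssim\rho^{k-1}\sum_{t\leq t_0}t^\theta\left(\frac\rho t\right)^{\frac\beta{p'}}\left(\int_{\Omega\cap CR}e_t\right)^{\frac1p}.$$
This is the claimed estimate, because $k-1+\theta=s-\frac2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
The necessity in a) is given by Lemmas \ref{lemDensity} and \ref{lemKappaIn}. In b) it follows from Lemmas \ref{lemTurningOut} and \ref{lemTurningSub} and Proposition \ref{propClassical}, and in c) it is Lemma \ref{lemKappaOut}.

For the sufficiency and the linear operator we apply Corollary \ref{coroCriterion}. In b) and c) its hypotheses hold by Lemma \ref{lemChains}. In a), the Key Lemma and H\"older's inequality give
$$\sum_{R\in\mathcal B}\ell(R)^{-sp}E(u,R)^p\lesssim\sum_t\sum_{R:\,C\ell(R)\geq t}\left(\frac t{\ell(R)}\right)^\varepsilon\int_{\Omega\cap CR}e_t\lesssim\sum_t\int_\Omega e_t,$$
and \eqref{eqTarget} follows from \eqref{eqEnergy}.
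\end{proof}

\begin{proof}[Proof of Corollary \ref{coroMain}]
Parts a) and b) follow from Theorem \ref{theoMain}, Lemma \ref{lemSubhyp} and the first order theorem quoted in the introduction. In b) note that $\frac{q-2}{q-1}=\alpha<1$, and that $W^{1,q}$-extension domains satisfy \eqref{eqDensity} by \cite{HKT}.

In c) we have $1<\alpha<2$. Fix $1<\beta<\alpha$. For $n\geq1$ and $\omega=2^{-n}$, let $A_n$ be the union of the strip $(0,1)\times(-\omega/2,\omega/2)$ and the triangles
$$\{(x_1,x_2):\ 4|x_1-m\omega|<x_2<h_m\},\qquad0<m<2^n,$$
where $h_m/\omega$ is the largest power of $2$ dividing $m$. Place a copy of $A_n$, scaled by $4^{-n}$, over the real interval $(2\cdot4^{-n},3\cdot4^{-n})$. Over each gap $[3\cdot4^{-n-1},2\cdot4^{-n}]$, $n\geq0$, place a closed square symmetric about the real axis. The interior $\Omega_1$ of the union is a Jordan domain.

In $A_n$, the distance from a triangle to the lines $x_1=0$, $x_1=1$ and to any taller or equal triangle is at least a fixed multiple of its height. For $\omega\leq t\leq1$, each point of the strip is within distance $Ct$ of a triangle of height $\approx t$. Consequently:
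\begin{enumerate}[i)]
\item Every disk of radius $t\leq1$ centered in $\Omega_1$ contains a disk of radius $\approx t$ lying in $\Omega_1$.
\item Any $x,y\in\Omega_1$ are joined in $\Omega_1$ by a curve of diameter $\lesssim|x-y|$ made of a real segment, possibly empty, and at most two arcs. On each of these arcs, the distance to $\partial\Omega_1$ is $\gtrsim$ the distance to the nearer end of the arc.
\end{enumerate}
The natural parametrization of a self-similar Koch curve of dimension $\beta$ extends, by \cite{Tukia}, to a quasiconformal map $F$ of the plane with $|F(x)-F(y)|\approx|x-y|^{1/\beta}$ for $x,y\in\R$. Let $\Omega=F(\Omega_1)$. By quasisymmetry, i) and ii) persist in $\Omega$, with the real segment replaced by its image. The former gives \eqref{eqDensity}. The two arcs in ii) contribute $O(1)$ to each $N_t$, so $\kappa(\Omega)\leq\beta$. Thus $\Omega$ is a $W^{s,p}$-extension domain.

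The images of the ends of the axis of the $n$-th strip are at distance $r\approx4^{-n/\beta}$. Any curve joining them in $\Omega$ meets the images of the $2^n$ vertical crosscuts halfway between the triangles. So it has $N_t\gtrsim2^n\approx(r/t)^\beta$ for some $t\approx8^{-n/\beta}$. Hence $\kappa(\Omega)=\beta>1$, and $\Omega$ is not quasiconvex. The two sides of the strips show that $\Omega^*$ does not have bounded turning. By Lemma \ref{lemSubhyp}, all three conditions in the first order theorem fail.
\end{proof}

We close with two comments on the scope of Theorem \ref{theoMain}.

\begin{remark}
The Jordan hypothesis cannot simply be dropped. If $\sigma p>1$, the disk with a radial slit is a $W^{s,p}$-extension domain, although it does not have bounded turning. Indeed, the slit has measure zero, so $\nabla^ku$ belongs to $W^{\sigma,p}$ of the whole disk and has no jump across the diameter containing the slit. For $j=k-1,\dots,0$ in turn, the jump of $\nabla^ju$ along that diameter has zero derivative and vanishes off the slit, so it is zero. Hence $u$ belongs to $W^{s,p}$ of the whole disk. A characterization for arbitrary simply connected domains must therefore take removable sets into account, and we do not give one.
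\end{remark}

\begin{remark}
The proof of the Key Lemma uses only \eqref{eqDensity}, (G1) and \eqref{eqArc}, and it works in $\R^d$ with $\theta=1+\sigma-d/p$. So a bounded domain in $\R^d$ satisfying \eqref{eqDensity} is a $W^{s,p}$-extension domain as soon as nearby points can be joined by arcs with (G1) and $N_t(\gamma)\lesssim(|x-y|/t)^\beta$ for $t\leq|x-y|$, where $0\leq\beta<\frac{(1+\sigma)p-d}{p-1}$. The arguments in Section \ref{secNecessity} are planar, and a geometric characterization for $d\geq3$ remains open.
\end{remark}

\end{document}
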